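\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Optimal regularity under pinching]{Optimal regularity of the horospherical foliation for relatively pinched metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a compact manifold whose curvature is pointwise negatively $a^2$ pinched, we show that the horospherical foliation is $C^{2a}$ if $a\neq 1/2$, and Zygmund if $a=1/2$. This is optimal for every $a$, in every dimension $\geq 3$. At the threshold $a^2=1/4$, the optimal modulus of continuity is $h|\log h|$ under pointwise pinching, and $h\sqrt{|\log h|}$ under global pinching.
\end{abstract}

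\maketitle

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n$ and sectional curvature $K<0$, with geodesic flow $\varphi_t$ on $SM$. Given $a\in(0,1)$, we call $g$ \emph{$a^2$ pinched} if $-1\leq K\leq -a^2$, and \emph{relatively $a^2$ pinched} if $K(x,P)/K(x,Q)\geq a^2$ for any two planes $P,Q$ at the same point $x$. Equality is allowed in both definitions. By the regularity of the horospherical foliation, we mean that of the bundles $E^s$ and $E^u$.

Morris Hirsch and Charles Pugh \cite{HP} proved that the foliation is $C^1$ under strict $1/4$ pinching. Under $a^2$ pinching, Boris Hasselblatt obtained $C^{2a-}$ in \cite{Has94a}, and then, in \cite{Has97}, $C^{2a}$ for $a\neq1/2$ and the modulus of continuity $\cO(h|\log h|)$ for $a=1/2$. Under relative pinching he obtained $C^{2a^2-}$ \cite{Has94b}, which Yannick Guedes Bonthonneau \cite{GB} improved to $C^{2a-}$, leaving the endpoint open.

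For $0<\alpha<2$, a continuous function $F$ belongs to $C^\alpha_*$ if, locally uniformly in charts,
\[
F(x+h)+F(x-h)-2F(x)=\cO(|h|^\alpha).
\]
This is the usual space $C^\alpha$ when $\alpha\neq1$, and the Zygmund class when $\alpha=1$ \cite[Ch.~V, \S4]{Stein}. Our main result is

\begin{theorem}\label{thm:main}
Let $a\in(0,1)$. If $g$ is relatively $a^2$ pinched, its horospherical foliation is $C^{2a}_*$.
\end{theorem}

The Zygmund condition is strictly stronger than the modulus $\cO(h|\log h|)$, so for $a=1/2$ this also improves on the globally pinched case. More can be said at this threshold.

\begin{theorem}\label{thm:quarter}
\begin{enumerate}
\item[(a)] If $g$ is $1/4$ pinched, its horospherical foliation has modulus of continuity $\cO(h\sqrt{|\log h|})$.
\item[(b)] If $g$ is relatively $1/4$ pinched, its horospherical foliation is differentiable Liouville almost everywhere.
\end{enumerate}
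\end{theorem}

It is natural to ask whether one can go further. Hasselblatt \cite{Has94a}, and Hasselblatt and Amie Wilkinson \cite{HW}, showed that regularity estimates based on bunching are generically optimal. Generic perturbations do not preserve a non-strict curvature inequality, however, so the endpoint requires a construction.

\begin{theorem}\label{thm:sharp}
For every $n\geq3$, there is a closed $n$-manifold carrying the following smooth metrics.
\begin{enumerate}
\item[(i)] For each $a\in(0,1)$, an $a^2$ pinched metric whose horospherical foliation is not $C^\alpha$ on any nonempty open set, for any $\alpha>2a$. When $a=1/2$, it fails to be differentiable at a dense set of points.
\item[(ii)] A relatively $1/4$ pinched metric whose horospherical foliation does not have modulus $o(h|\log h|)$ on any nonempty open set.
\item[(iii)] For each positive function $\omega(h)=o(h\sqrt{|\log h|})$, a $1/4$ pinched metric whose horospherical foliation does not have modulus $\cO(\omega)$. If $n\geq4$, one metric works for all $\omega$.
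\end{enumerate}
\end{theorem}

Thus relative and global pinching give the same optimal regularity, except at $1/4$. Also, if strictness is dropped from the theorem of Hirsch and Pugh, the foliation need not even be Lipschitz. We do not know whether the last sentence of (iii) holds for $n=3$.

Let us say a word about the proofs. Pointwise comparison of solutions of Riccati equations cannot give the exponent $2a$, by the work of Marlies Gerber, Hasselblatt and Daniel Keesing \cite{GHK}. The idea of comparing their integrals instead is due to \cite{GB}, where it is carried out along closed orbits. We use an identity which holds along every orbit, and obtain
\begin{equation}\label{eq:bunching}
\sup_{t\geq0}\ \sup_{v\in SM}\ \| (d_v\varphi_t)_{|E^u}\|\, \| (d_v \varphi_t)_{|E^u}^{-1}\|^{\frac{1}{a}} <\infty.
\end{equation}
This bound was proposed in \cite{GB}, with the remark that it would make the results of \cite{Has97} applicable. We do not use those results. Instead we prove a first order expansion of $E^s$ with an error $\cO(|h|^{2a})$, from which we read both the upper and the lower bounds. Zygmund regularity at a critical exponent was found before for flows in dimension $3$, by Hurder and Katok \cite{HK} and by Foulon and Hasselblatt \cite{FH}. The logarithm in (ii) comes from a resonance at a closed orbit, a mechanism that goes back to Anosov \cite{Anosov}.

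Finally, referring to work of Ursula Hamenst\"adt \cite{Ham93}, \cite{GB} asks whether relative $1/4$ pinching makes the foliation $C^1$ on an invariant open and dense set. With regularity understood as above, Theorem \ref{thm:sharp} shows that it does not, and Theorem \ref{thm:quarter}(b) is a substitute. We have not compared these statements with the precise one in \cite{Ham93}, and we claim no novelty for Theorem \ref{thm:quarter}(b) under global pinching. Its proof uses rank rigidity to rule out a resonance, as is done in \cite{CNS}.

\section{An integral inequality}

We start with some standard facts. Let $A(t)$, $t\in\R$, be a continuous symmetric matrix with $0<\kappa_0^2\leq A\leq\kappa_1^2$. The Riccati equation
\[
\dot S=S^2-A
\]
has exactly one symmetric solution that is defined and positive on all of $\R$. We call it \emph{the solution with forcing $A$}. It satisfies $\kappa_0\leq S\leq\kappa_1$ and is nondecreasing in $A$. For fixed $\kappa_0,\kappa_1$, it is continuous in $A$ for locally uniform convergence. In this section we only need the scalar case.

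\begin{proposition}\label{prop:identity}
Let $0<a<1$, and let $u,w$ be the solutions with scalar forcings $f$ and $a^2f$. Then $\zeta=w-a^2u$ is positive, and
\begin{equation}\label{eq:identity}
(au-w)+\frac{1+a}{2}\,\frac{(au-w)^2}{\zeta}=-\frac{1-a}{2}\,\frac{d}{dt}\log\zeta .
\end{equation}
Moreover, for all $s\leq t$,
\begin{equation}\label{eq:integral}
\int_s^t (au-w)\leq \frac{1-a}{4}\log\frac{\sup f}{\inf f}.
\end{equation}
\end{proposition}

\begin{proof}
The forcing cancels in the derivative of $\zeta$:
\[
\dot\zeta=-(au-w)(au+w),\qquad\text{where}\quad au-w=a(1-a)u-\zeta.
\]
If $\zeta<a(1-a)\inf u$ at some time, then from that time on $\zeta$ decreases at a rate bounded away from $0$. This is impossible, since $\zeta$ is bounded. The same argument applies from above, so
\[
a(1-a)\sqrt{\inf f}\leq\zeta\leq a(1-a)\sqrt{\sup f}.
\]
Next, we have
\[
\zeta+\frac{1+a}{2}(au-w)=\frac{1-a}{2}(au+w).
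\]
Multiplying by $(au-w)/\zeta$ gives \eqref{eq:identity}. Dropping the square and integrating gives \eqref{eq:integral}.
\end{proof}

We will also need to vary the forcing.

\begin{lemma}\label{lem:L1}
Let $u_1,u_2$ be the solutions with forcings $f_1,f_2\in[\kappa_0^2,\kappa_1^2]$. Then
\begin{equation}\label{eq:difference}
(u_1-u_2)(0)=\int_0^\infty (f_1-f_2)(t)\,e^{-\int_0^t(u_1+u_2)}dt,
\end{equation}
and for $t\geq0$,
\begin{equation}\label{eq:L1}
2\kappa_0\int_0^t|u_1-u_2|\leq\kappa_1+\int_0^t|f_1-f_2|.
\end{equation}
\end{lemma}

\begin{proof}
The bounded function $\psi=u_1-u_2$ solves $\dot \psi=(u_1+u_2)\psi-(f_1-f_2)$, which gives \eqref{eq:difference}. Almost everywhere, $\frac{d}{dt}|\psi|\geq2\kappa_0|\psi|-|f_1-f_2|$, which gives \eqref{eq:L1}.
\end{proof}

\section{Bunching along every orbit}\label{sec:bunching}

Let $g$ be relatively $a^2$ pinched. We fix a positive Lipschitz function $f$ on $M$ such that
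\begin{equation}\label{eq:pinching}
a^2f\leq -K\leq f,
\end{equation}
for instance $f(x)=\max_P|K(x,P)|$. When $g$ is $a^2$ pinched we take $f=1$.

Let $\cA$ be the opposite of the curvature operator on $\Lambda^2TM$, so that $\langle\cA(X\wedge X'),X\wedge X'\rangle=-K(X,X')$ for orthonormal $X,X'$. Let $FM$ be the bundle of orthonormal frames $p=(v,e_1,\dots,e_{n-1})$, with a fixed Riemannian metric. The frame flow $\Phi_t$ is parallel transport along the geodesic $\gamma_v$. The matrix
\[
A(p)_{ij}=\langle\cA(v\wedge e_i),v\wedge e_j\rangle
\]
is smooth on $FM$, and orthogonal Jacobi fields, written in the frame $\Phi_tp$, are the solutions of $\ddot J=A(\Phi_tp)J$.

Let $S(p)$, $u(v)$, $w(v)$ be the values at time $0$ of the solutions with forcings $A(\Phi_tp)$, $f(\gamma_v(t))$, $a^2f(\gamma_v(t))$. These functions are continuous, and $w\leq S\leq u$. The stable Jacobi fields are the solutions of $\dot J=-SJ$, so $E^s$ is the graph of $-S$ (see \cite{Klingenberg}). The map $v\mapsto-v$ exchanges $E^s$ and $E^u$. Hence \emph{the regularity of the horospherical foliation is that of $S$}.

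We measure expansion with the multiplicative cocycle
\[
\rho(p,t)=\rho(v,t)=\exp\int_0^tu(\varphi_sv)\,ds .
\]
It equals $e^t$ when $f=1$. Since $u$ is bounded below, for $\alpha>0$ and $t\geq0$ we have
\begin{equation}\label{eq:geometric}
\int_0^t\rho(p,s)^\alpha ds\leq C_\alpha\,\rho(p,t)^\alpha.
\end{equation}

\begin{proposition}\label{prop:bunching}
For $t\geq0$, every stable Jacobi field along $\gamma_v$ satisfies
\begin{equation}\label{eq:stable}
\rho(v,t)^{-1}|J(0)|\leq|J(t)|\leq C\rho(v,t)^{-a}|J(0)|.
\end{equation}
Moreover \eqref{eq:bunching} holds, and $\|d_p\Phi_t\|\leq C\rho(p,t)$.
\end{proposition}

\begin{proof}
The logarithmic derivative of $|J|$ lies in $[-u,-w]$, so \eqref{eq:stable} follows from \eqref{eq:integral}. As $|\dot J|\leq C|J|$, the same bounds hold for $d\varphi_t$ on $E^s$, up to constants. The symplectic form gives a continuous, invariant, nondegenerate pairing of $E^s$ with $E^u$. Therefore
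\[
\|(d_v\varphi_t)_{|E^u}\|\leq C\rho(v,t),\qquad \|(d_v\varphi_t)_{|E^u}^{-1}\|\leq C\rho(v,t)^{-a}.
\]
This proves \eqref{eq:bunching}, and also $\|d_v\varphi_t\|\leq C\rho(v,t)$. A variation of parallel frames, with parameter $h$, is described by a Jacobi field $Z$, its derivative, and the fields $\nabla_he_i$. The latter satisfy $\nabla_t\nabla_he_i=R(\dot\gamma_v,Z)e_i$, so the last claim follows from \eqref{eq:geometric}.
\end{proof}

From now on, $(p_h)_{|h|\leq1}$ is a smooth curve in $FM$, with projection $v_h$ in $SM$, and we write $\rho(t)=\rho(p_0,t)$. In the next lemma and in \S\ref{sec:main}, constants depend only on $g$, $a$, $f$, and a bound for the velocity and acceleration of the curve.

\begin{lemma}\label{lem:C2}
There is $c_0\in(0,1)$ such that, for $t\geq0$ and $|h|\rho(t)\leq c_0$,
\[
|\partial_h\Phi_tp_h|\leq C\rho(t),\qquad|\nabla_h\partial_h\Phi_tp_h|\leq C\rho(t)^2.
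\]
\end{lemma}

\begin{proof}
Let $X$ generate $\Phi_t$, and put $\xi=\partial_h\Phi_tp_h$ and $\Xi=\nabla_h\xi$. We know that $|\xi|\leq C\rho(p_h,t)$. Differentiating $\nabla_t\xi=\nabla_\xi X$ in $h$ gives $\nabla_t\Xi=\nabla_\Xi X+\cO(|\xi|^2)$. By Duhamel's formula and \eqref{eq:geometric},
\[
|\Xi|\leq C\rho(p_h,t)+C\int_0^t\frac{\rho(p_h,t)}{\rho(p_h,s)}\rho(p_h,s)^2ds\leq C\rho(p_h,t)^2 .
\]
It remains to compare $\rho(p_h,t)$ with $\rho(t)$. Set $I(h)=|\int_0^h\rho(p_r,t)dr|$. Since $f$ is Lipschitz, the bound on $\xi$ and \eqref{eq:geometric} give
\[
\int_0^t|f(\gamma_{v_h}(s))-f(\gamma_{v_0}(s))|\,ds\leq CI(h).
\]
By \eqref{eq:L1}, $\rho(p_h,t)\leq e^{C_1(1+I(h))}\rho(t)$ for some $C_1>0$. As long as $I(h)\leq1$, we thus have $\rho(p_h,t)\leq e^{2C_1}\rho(t)$ and $I(h)\leq e^{2C_1}|h|\rho(t)$. With $c_0=e^{-2C_1}/2$, the continuous function $I$ cannot reach $1$ in the range $|h|\rho(t)\leq c_0$.
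\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Put $S_h(t)=S(\Phi_tp_h)$, $A_h(t)=A(\Phi_tp_h)$, and
\[
D_h=S_h-S_0,\qquad B=\partial_hA_h|_{h=0}.
\]
Let $Y$ solve $\dot Y=-S_0Y$ with $Y(0)=\mathrm{Id}$. By the previous section,
\[
|Y(t)|\leq C\rho(t)^{-a},\qquad|B(t)|\leq C\rho(t)\qquad(t\geq0).
\]
For $0<|h|\leq c_0$, define $T_h\geq0$ by $|h|\rho(T_h)=c_0$. Finally, fix $b\in(a,1)$ with $(b-a)\max u\leq\min w$. Here is the key estimate.

\begin{proposition}\label{prop:expansion}
For $0\leq T\leq T_h$, we have
\begin{equation}\label{eq:rough}
|D_h(T)|\leq C(|h|\rho(T))^b,
\end{equation}
and
\begin{equation}\label{eq:exact}
D_h(0)=h\int_0^TY^*BY\,dt+(Y^*D_hY)(T)+\int_0^TY^*E_hY\,dt,
\end{equation}
where $|E_h(t)|\leq C(|h|\rho(t))^{2b}$. The last integral is $\cO(|h|^{2b}\rho(T)^{2b-2a})$. In particular,
\begin{equation}\label{eq:expansion}
S(p_h)=S(p_0)+h\int_0^{T_h}Y^*BY\,dt+\cO(|h|^{2a}).
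\end{equation}
\end{proposition}

\begin{proof}
On $[0,T_h]$, Lemma \ref{lem:C2} and Taylor's formula give
\[
|A_h-A_0|\leq C|h|\rho,\qquad|A_h-A_0-hB|\leq Ch^2\rho^2.
\]
Subtracting the Riccati equations, we find
\[
\dot D_h=S_hD_h+D_hS_0-(A_h-A_0).
\]
Write $w_h(t)=w(\varphi_tv_h)$. In the Hilbert--Schmidt norm, almost everywhere,
\[
\frac{d}{dt}|D_h|\geq(w_h+w_0)|D_h|-C|h|\rho .
\]
By \eqref{eq:integral} and the choice of $b$, for $t\geq T$,
\[
\exp\Big(-\int_T^t(w_h+w_0)\Big)\leq C\Big(\frac{\rho(T)}{\rho(t)}\Big)^b.
\]
We integrate backwards from $T_h$. Since $D_h$ is bounded,
\[
|D_h(T)|\leq C\Big(\frac{\rho(T)}{\rho(T_h)}\Big)^b+C|h|\rho(T)^b\int_T^{T_h}\rho^{1-b}dt .
\]
As $b<1$, \eqref{eq:geometric} now gives \eqref{eq:rough}.

Next, $\dot D_h=S_0D_h+D_hS_0+D_h^2-(A_h-A_0)$, so that
\[
\frac{d}{dt}(Y^*D_hY)=-Y^*(hB+E_h)Y,\qquad E_h=A_h-A_0-hB-D_h^2.
\]
This gives \eqref{eq:exact}, and the bound on $E_h$ follows from \eqref{eq:rough}. As $b>a$, we can estimate the last integral with \eqref{eq:geometric}. Taking $T=T_h$ gives \eqref{eq:expansion}.
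\end{proof}

Since $T_{-h}=T_h$, the integral term in \eqref{eq:expansion} is odd in $h$. Hence
\[
S(p_h)+S(p_{-h})-2S(p_0)=\cO(|h|^{2a}).
\]
We apply this to straight segments in a chart of $SM$, lifted to $FM$ by a smooth local section. The constants are locally uniform, and Theorem \ref{thm:main} is proved. \qed

\medskip
When $a=1/2$, the integrand in \eqref{eq:expansion} is bounded and $T_h\leq C|\log|h||$, so we also see the modulus $\cO(h|\log h|)$ directly.

\section{A closer look at $1/4$ pinching}

In this section $a=1/2$, and we prove Theorem \ref{thm:quarter}. A stable Jacobi field satisfies $\frac{d}{dt}\langle SJ,J\rangle=-|SJ|^2-\langle AJ,J\rangle$ and $\frac{d}{dt}|J|^2=-2\langle SJ,J\rangle$. It follows that
\begin{equation}\label{eq:energy}
\begin{split}
\frac{d}{dt}\langle(S-\tfrac12)J,J\rangle&=e^{-t}\frac{d}{dt}\big(e^t\langle SJ,J\rangle\big)\\
&=-|(S-\tfrac12)J|^2-\langle(A-\tfrac14)J,J\rangle .
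\end{split}
\end{equation}

\begin{proof}[Proof of (a)]
Here $\rho(t)=e^t$, $A\geq1/4$ and $1/2\leq S\leq1$. The point is that the derivative of the curvature is small where the curvature is almost extremal. Indeed, a nonnegative smooth function $G$ on $FM$ satisfies Glaeser's inequality $|dG|^2\leq2\|\nabla^2G\|_\infty G$, by Taylor's formula along geodesics. With $G(p)=\langle(A(p)-\frac14)\eta,\eta\rangle$, we get for all $\eta\in\R^{n-1}$
\[
\langle B(t)\eta,\eta\rangle^2\leq Ce^{2t}|\eta|^2\langle(A_0(t)-\tfrac14)\eta,\eta\rangle .
\]
Take $\eta=J(t)$, where $J$ is stable and $|J(0)|=1$. Since $|J(t)|^2\leq e^{-t}$, \eqref{eq:energy} gives
\[
\int_0^\infty\langle BJ,J\rangle^2dt\leq C\int_0^\infty e^t\langle(A_0-\tfrac14)J,J\rangle dt\leq C\langle S_0J,J\rangle(0)\leq C .
\]
By the Cauchy--Schwarz inequality, the symmetric matrix $\int_0^TY^*BY$ is $\cO(\sqrt T)$. We conclude with \eqref{eq:expansion}, as $T_h\leq|\log|h||$.
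\end{proof}

For the second part we use Hamenst\"adt's rank rigidity theorem \cite{Ham91}: if $M$ is closed, $K\leq-\kappa^2<0$, and every geodesic carries an orthogonal parallel unit field making curvature $-\kappa^2$ with it, then $M$ is locally symmetric. Here and later, $\mu(v)$ denotes the smallest eigenvalue of $S$ at $v\in SM$.

\begin{proof}[Proof of (b)]
Integrating \eqref{eq:identity} against the Liouville measure, we find
\begin{equation}\label{eq:gap}
\int_{SM}(2\mu-u)=2\int_{SM}(\mu-w)+\frac32\int_{SM}\frac{(u/2-w)^2}{\zeta}\geq0.
\end{equation}
Suppose first that this is positive. We have $|Y(t)|\leq C\exp(-\int_0^t\mu)$. By ergodicity, for almost every $v_0$ there are $\epsilon,C'>0$ with $|Y(t)|^2\rho(t)\leq C'e^{-\epsilon t}$. Apply \eqref{eq:exact} with $T=T_h$ to the unit speed geodesics of $FM$ through $p_0$. The last two terms are bounded by a constant times
\[
|h|e^{-\epsilon T_h}+|h|\int_0^{T_h}e^{-\epsilon t}(|h|\rho(t))^{2b-1}dt ,
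\]
which is $o(h)$ by dominated convergence, since $2b>1$. Thus $D_h(0)=h\int_0^\infty Y^*BY+o(h)$, uniformly in the direction. As $B$ is linear in the direction, $S$ is differentiable at $p_0$.

Suppose now that \eqref{eq:gap} vanishes. Then $\mu=w=u/2$ everywhere. By \eqref{eq:identity}, $\zeta=u/4$ is flow invariant, hence constant, and so is $f=u^2$. After rescaling, $f=1$ and $\mu=1/2$. At any $v$, choose a stable field with $|J(0)|=1$ and $SJ(0)=J(0)/2$. By \eqref{eq:energy}, the nonnegative function $\langle(S-\frac12)J,J\rangle$ is nonincreasing, so it vanishes for $t\geq0$. For such $t$, the field $e^{t/2}J$ is then parallel and makes curvature $-1/4$ with $\gamma_v$. Starting from $\varphi_{-m}v$ and letting $m\to\infty$, we get such a field along all of $\gamma_v$. So $M$ is locally symmetric, and $S=\sqrt A$ is smooth.
\end{proof}

\section{Metrics with prescribed curvature along a hypersurface}

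We first choose the manifold, following Millson \cite{Millson}. Consider the hyperboloid model of $\mathbb{H}^n$, $n\geq3$, for the form $x_1^2+\dots+x_n^2-\sqrt2x_0^2$. Let $\Gamma$ be the group of isometries whose matrix has entries in $\Z[\sqrt2]$ and is congruent to the identity modulo $3$. It is a torsion free cocompact lattice. Set $M=\Gamma\backslash\mathbb{H}^n$, and let
\[
N'\subset N\subset M
\]
be the images of $\{x_1=x_2=0\}$ and $\{x_1=0\}$. The reflections in $x_1$ and $x_2$ normalize $\Gamma$. Hence $N$ and $N'$ are components of fixed sets of isometries of $M$, and they are closed, embedded and totally geodesic. Since $-1\not\equiv1$ modulo $3$, no element of $\Gamma$ has determinant $-1$ or sends a coordinate vector to its opposite. So $M$ and $N$ are orientable, $N$ is two-sided in $M$, and $N'$ is two-sided in $N$. We write $g_M,g_N,g_{N'}$ for the hyperbolic metrics.

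We now modify $g_M$ in a collar of $N$. As in \cite{GT}, the first step is to change a warping function. The additional difficulty is to keep both curvature bounds exactly.

\begin{proposition}\label{prop:extension}
For $a\in(0,1)$, there is $\epsilon_0>0$ with the following property. Let $\bar g$ be a smooth metric and $k,q$ smooth functions on $N$, within $\epsilon_0$ of $g_N$, $1$ and $a^2$ respectively in $C^4$ norm. Assume that
\[
\cA_{\bar g}\leq k,\qquad q\geq a^2k.
\]
Then there are a smooth metric $g$ and a smooth function $f>0$ on $M$ satisfying \eqref{eq:pinching}, such that:
\begin{itemize}
\item $N$ is totally geodesic, with induced metric $\bar g$;
\item $\cA(X\wedge\nu)=q\,X\wedge\nu$ for $X\in TN$, where $\nu$ is the unit normal;
\item $f=k$ on $N$, and $f\equiv1$ if $k\equiv1$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with the case $(\bar g,k,q)=(g_N,1,a^2)$. In a collar $|r|\leq r_0$ of $N$, we have $g_M=dr^2+\cosh^2(r)g_N$. Put $\Theta=\cosh^2r_0$, and choose $\sigma\in(a,1)$ so close to $1$ that $(\sigma^2\Theta-1)/(\Theta-1)\in(a^2,1)$. We can then find a smooth function $G$ on $[1,\Theta]$, equal to $\sigma^2$ near $\Theta$, with $a^2<G<1$ on $(1,\Theta]$ and
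\[
G(1)=a^2,\qquad G'(1)>0,\qquad1+\int_1^\Theta G=\sigma^2\Theta .
\]
Let $F(y)$ solve $F''=G(F^2)F$ with $F(0)=1$, $F'(0)=0$. This function is even and convex, and $F^2$ reaches $\Theta$ at some $y_1>0$. We have
\[
1+F'^2=1+\int_1^{F^2}G.
\]
Near $y_1$ this reads $1+F'^2=\sigma^2F^2$. There, $\sigma F=\cosh r$ with $dr=\sigma\,dy$, so that
\[
g_0:=dy^2+F^2g_N=\sigma^{-2}(dr^2+\cosh^2(r)g_N).
\]
The value $r_1$ of $r$ at $y_1$ lies in $(0,r_0)$. We may therefore replace the collar $|r|\leq r_1$ of $(M,\sigma^{-2}g_M)$ by $([-y_1,y_1]\times N,g_0)$. The result is a smooth metric on $M$, with curvature $-\sigma^2\in(-1,-a^2)$ outside the collar.

Inside the collar, $\cA_{g_0}$ acts on $\Lambda^2TN$ and on $TN\wedge\partial_y$ by the scalars
\[
P_0=\frac{1+F'^2}{F^2}=1-\frac1{F^2}\int_1^{F^2}(1-G),\qquad Q_0=\frac{F''}{F}=G(F^2).
\]
Since $F^2-1\geq a^2y^2$, there is $c>0$ such that on $[-y_1,y_1]$,
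\begin{equation}\label{eq:margins}
1-P_0\geq cy^2,\quad Q_0-a^2\geq cy^2,\quad P_0-a^2\geq c,\quad1-Q_0\geq c .
\end{equation}

We turn to general data. Take an even cutoff $\chi\in C^\infty_c((-y_1,y_1),[0,1])$ equal to $1$ near $0$, and set
\begin{align*}
g&=g_0+\chi(y)F^2\big[(1+(q-a^2)y^2)\,\bar g-g_N\big],\\
f&=1+\chi(y)(k-1).
\end{align*}
Near $N$ we have $g=dy^2+(1+qy^2+\cO(y^4))\bar g$, which gives the three listed properties.

It remains to check \eqref{eq:pinching} in the collar. Cover $N$ by finitely many local $g_N$-orthonormal frames, orthonormalize them for $g$ on each slice, and add $\partial_y$. In the corresponding bases of $\Lambda^2TN\oplus(TN\wedge\partial_y)$,
\[
\cA_g=\begin{pmatrix}P&W\\W^*&Q\end{pmatrix},
\]
where $P-P_0$, $Q-Q_0$ and $W$ are $\cO(\epsilon_0)$ in $C^2$ norm. The map $y\mapsto-y$ is an isometry of the collar, so $P,Q$ are even in $y$ and $W$ is odd. At $y=0$ we have $P=\cA_{\bar g}$ and $Q=q$. By Taylor's formula, $\|W\|\leq C\epsilon_0|y|$ and
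\begin{align*}
f-P&=(k-\cA_{\bar g})+(1-P_0)+\cO(\epsilon_0y^2),\\
Q-a^2f&=(q-a^2k)+(Q_0-a^2)+\cO(\epsilon_0y^2).
\end{align*}
For $\epsilon_0$ small, \eqref{eq:margins} shows that both of these are $\geq cy^2/2$, that $f-Q$ and $P-a^2f$ are $\geq c/2$, and that $\|W\|\leq c|y|/2$. Hence the block matrices $f-\cA_g$ and $\cA_g-a^2f$ are nonnegative, which implies \eqref{eq:pinching}.
\end{proof}

For such a metric, along a geodesic of $N$ the normal $\nu$ is parallel and is an eigenvector of $A$. Therefore
\begin{equation}\label{eq:scalar}
S\nu=s(v)\nu\qquad(v\in SN),
\end{equation}
where $s(\varphi_tv)$ is the scalar solution with forcing $q(\gamma_v(t))$.

\section{Metrics for which nothing better holds}

We now prove Theorem \ref{thm:sharp} by choosing $(\bar g,k,q)$. In a collar of $N'$, write $g_N=dz^2+\cosh^2(z)g_{N'}$. Fix a small $\tau_0>0$ and a smooth function $\theta$ on $N$, positive outside $N'$, and equal to $\sinh^2z$ where $|\sinh z|\leq\tau_0$.

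In the first two examples, $N'$ remains totally geodesic with metric $g_{N'}$ and unit normal $\partial_z$ in $N$, and $f$ is a constant $\lambda^2$ on $N'$. We fix a closed geodesic of $N'$, and a frame $p_\infty=(v_\infty,\nu,\partial_z,\dots)$ tangent to it. In both examples we will have
\begin{equation}\label{eq:Ainfty}
A(\Phi_tp_\infty)=A_\infty:=\operatorname{diag}(a^2\lambda^2,\lambda^2,1,\dots,1).
\end{equation}
The next lemma lets us pass from this orbit to a dense set.

\begin{lemma}\label{lem:asymptotic}
In this situation, the following holds for a dense set of $v_0\in SM$. After moving $p_\infty$ along its orbit, there is a frame $p_0$ over $v_0$ such that $d(\Phi_tp_0,\Phi_tp_\infty)\to0$ as $t\to+\infty$, and $C^{-1}e^{\lambda t}\leq\rho(t)\leq Ce^{\lambda t}$ for $t\geq0$. There are also orthogonal Jacobi fields $J,Z$ along $\gamma_{v_0}$ such that, in the frame $\Phi_tp_0$,
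\[
e^{a\lambda t}(J,\dot J)\to(e_1,-a\lambda e_1),\qquad e^{-\lambda t}(Z,\dot Z)\to(e_2,\lambda e_2).
\]
\end{lemma}

\begin{proof}
Take $v_0$ in the weak stable leaf of $v_\infty$, which is dense \cite{Anosov}. After a time shift, $d(\varphi_tv_0,\varphi_tv_\infty)=\cO(e^{-ct})$. Compare parallel frames along the two geodesics by parallel transport along the short segment joining them at time $t$. The resulting orthogonal matrix has derivative $\cO(e^{-ct})$, because the curvature is bounded, so it converges exponentially fast. Correcting by its limit, we get $p_0$ with $d(\Phi_tp_0,\Phi_tp_\infty)=\cO(e^{-ct})$.

In particular $f(\gamma_{v_0}(t))-\lambda^2$ and $A(\Phi_tp_0)-A_\infty$ are integrable on $[0,\infty)$. The estimate on $\rho$ follows from \eqref{eq:L1}. Now recall Levinson's theorem \cite[Theorem 1.3.1]{Eastham}: if $L$ is a constant diagonalizable matrix, $V(t)$ is integrable on $[0,\infty)$, and $L\xi=\kappa\xi$, then $\dot x=(L+V)x$ has a solution with $e^{-\kappa t}x\to\xi$. Applied to the Jacobi equation as a first order system, it gives $J$ and $Z$.
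\end{proof}

Given such a $v_0$, we choose a smooth curve $p_h$ through $p_0$ whose geodesics have variation field $Z$. Note that $J$ is stable, so $J=YJ(0)$. In the next two proofs, constants may depend on these choices.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Take $\bar g=g_N$, $k=1$ and $q=a^2+\epsilon\theta$, with $\epsilon>0$ small. The metric of Proposition \ref{prop:extension} is $a^2$ pinched, and \eqref{eq:Ainfty} holds with $\lambda=1$. On $SN$, the eigenvalues of $S$ are $s$ and $1$, so $\mu=s$ there.

We first look at geodesics leaving $N'$. For $v\in SN'$ based at $x$, and $\tau$ small, define the unit vector
\[
v^\tau=\tanh(z)\,\partial_z+\cosh^{-2}(z)\,v\quad\text{at }(z,x)\in N,\qquad\sinh z=\tau .
\]
At $\tau=0$, the velocity of this curve corresponds to the Jacobi data $(\partial_z,\partial_z)$. Along geodesics of the collar, $\sinh z$ equals its second derivative. Along the geodesic of $v^\tau$ we thus have $\sinh z=\tau e^t$ and $q-a^2=\epsilon\tau^2e^{2t}$, up to the time $t_1=\log(\tau_0/|\tau|)$. By \eqref{eq:L1}, $\int_0^t(s+a)\leq2at+C$ for $t\leq t_1$. Since $q\geq a^2$ everywhere, \eqref{eq:difference} gives, for $0<|\tau|\leq\tau_0/2$,
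\begin{equation}\label{eq:cusp}
\mu(v^\tau)-a\geq c\int_0^{t_1}\tau^2e^{(2-2a)t}dt\geq c_1|\tau|^{2a},
\end{equation}
with $c_1>0$ independent of $v$.

Now let $v_0$ be as in Lemma \ref{lem:asymptotic}. Fix a small $\tau>0$, put $h=\tau e^{-T}$, and let $T\to\infty$. Set
\[
\Delta(h)=\big\langle(S(p_h)+S(p_{-h})-2S(p_0))J(0),J(0)\big\rangle .
\]
We add \eqref{eq:exact} for $h$ and $-h$. Since $e^{aT}J(T)\to e_1$ and $e^{aT}(S_0J)(T)\to ae_1$,
\begin{align*}
e^{2aT}\Delta(h)&=\sum_\pm e^{2aT}\langle D_{\pm h}J,J\rangle(T)+\cO(\tau^{2b})\\
&\geq\sum_\pm\big(\mu(\varphi_Tv_{\pm h})-a\big)-C\tau^{2b}-o(1).
\end{align*}
Consider the two curves
\[
r\mapsto\varphi_Tv_{re^{-T}},\qquad r\mapsto(\varphi_Tv_\infty)^r .
\]
For small $|r|$, their first two derivatives are bounded independently of $T$; for the first curve, this is Lemma \ref{lem:C2}. By Lemma \ref{lem:asymptotic}, their positions and velocities at $r=0$ differ by $o(1)$. At $r=\pm\tau$ they are therefore at distance at most $C\tau^2+o(1)$. The function $\mu$ is $b$-H\"older, by \eqref{eq:rough} at time $0$. With \eqref{eq:cusp}, we obtain
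\[
e^{2aT}\Delta(h)\geq2c_1\tau^{2a}-C\tau^{2b}-o(1),
\]
where $C$ does not depend on $\tau$. As $b>a$, we can fix $\tau$ so small that this gives
\[
\Delta(h)\geq c_1h^{2a}\qquad\text{for all small }h>0.
\]
So $S$ is not $C^\alpha$ near $p_0$ for any $\alpha>2a$, and it is not differentiable at $p_0$ if $a=1/2$.
\end{proof}

In the second example we use the freedom that relative pinching leaves: the curvature can be extremal at a point without being critical there.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $a=1/2$. With $\chi(z)$ a cutoff supported in the collar of $N'$ and equal to $1$ near $0$, set
\[
\bar g=dz^2+H^2g_{N'},\qquad H=\cosh z+\epsilon\chi(z)(z^2+z^3),
\]
and $\bar g=g_N$ elsewhere. The eigenvalues of $\cA_{\bar g}$ are among
\[
k_1=\frac{H''}{H}=1+\epsilon(2+6z+\cO(z^2)),\qquad k_2=\frac{1+H'^2}{H^2}=1+\cO(\epsilon z^2).
\]
We extend both functions by $1$ outside the collar. They are $1+\cO(\epsilon)$ in $C^4$ norm, and $k_1\geq k_2$ on a neighborhood of $N'$ that does not depend on the small parameter $\epsilon>0$. So for a large constant $\Lambda$ independent of $\epsilon$,
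\[
k:=k_1+\Lambda\epsilon\theta\geq\max(k_1,k_2).
\]
Put $q=k/4$. For $\epsilon$ small, Proposition \ref{prop:extension} gives a relatively $1/4$ pinched metric. It satisfies \eqref{eq:Ainfty} with $\lambda^2=1+2\epsilon$, and $\partial_zq=3\epsilon/2$ on $N'$.

Let $v_0$ be as in Lemma \ref{lem:asymptotic}. Since $|B|\leq Ce^{\lambda t}$, we have $\langle BJ,J\rangle=e^{-\lambda t}B_{11}+o(1)$ as $t\to\infty$. Let $\Pi$ be the unit bivector $v\wedge e_1$ of the frame $\Phi_tp_h$. Then $\nabla_h\Pi\perp\Pi$, so at $h=0$,
\[
B_{11}=\langle(\nabla_Z\cA)\Pi,\Pi\rangle+2\langle(\cA-\lambda^2/4)\Pi,\nabla_h\Pi\rangle .
\]
Along the orbit of $p_\infty$ we have $\cA\Pi=\lambda^2\Pi/4$, so the second term is $o(e^{\lambda t})$. Along that orbit we also have $\langle(\nabla_{\partial_z}\cA)\Pi,\Pi\rangle=\partial_zq$, because parallel transport along $N$ preserves $TN\wedge\nu$. Hence $\langle BJ,J\rangle\to3\epsilon/2$. Since $\lambda T_h\sim|\log h|$, \eqref{eq:expansion} gives, as $h\to0^+$,
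\[
\big\langle(S(p_h)-S(p_0))J(0),J(0)\big\rangle\sim\frac{3\epsilon}{2\lambda}\,h|\log h| .\qedhere
\]
\end{proof}

For the last example we must come close to equality in the Cauchy--Schwarz inequality used for Theorem \ref{thm:quarter}(a). We will use infinitely many closed geodesics, along which the curvature can be prescribed independently.

\begin{lemma}\label{lem:geodesics}
A closed hyperbolic manifold of dimension $\geq2$ contains closed geodesics $\gamma_j$, $j\geq1$, such that each $\gamma_j$ meets the closure of $\bigcup_{i\neq j}\gamma_i$ in an at most countable set.
\end{lemma}

\begin{proof}
Let $\alpha$ be a nontrivial deck transformation, with axis $\ell_\alpha$ going from $\alpha^-$ to $\alpha^+$. Choose a deck transformation $\beta$ with $\beta\alpha^+\notin\{\alpha^-,\alpha^+\}$. By north--south dynamics, the axis $\ell_j$ of $\beta\alpha^j$ converges, as $j\to+\infty$, to the geodesic $\ell$ from $\alpha^-$ to $\beta\alpha^+$. Let $\gamma_j$ be the projection of $\ell_j$.

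Pick $x_j\in\ell_j$ converging to a point of $\ell$. The segment $[\alpha^{-j}\beta^{-1}x_j,x_j]$ projects onto $\gamma_j$, and its endpoints stay at bounded distance from $\ell_\alpha$. Consider a sequence of points on these segments. If their distance to both endpoints tends to infinity, they approach $\ell_\alpha$. If they stay at bounded distance from one endpoint, they accumulate on $\ell$, possibly after applying $\beta\alpha^j$. So, as $j\to\infty$, the $\gamma_j$ accumulate only on the projection of $\ell\cup\ell_\alpha$.

The geodesic $\ell$ shares exactly one endpoint with $\ell_\alpha$, so it is not an axis. As the lifts of a closed geodesic are locally finite, each closed geodesic occurs only finitely many times among the $\gamma_j$. After extraction, the $\gamma_j$ are distinct from each other and from the projections of $\ell$ and $\ell_\alpha$. The closure of $\bigcup_{i\neq j}\gamma_i$ then lies in countably many geodesics distinct from $\gamma_j$, each of which meets $\gamma_j$ in an at most countable set.
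\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
We take $a=1/2$, $\bar g=g_N$, $k=1$ and $q=1/4+\delta$, where $\delta\geq0$ is smooth and $\|\delta\|_{C^4}\leq\epsilon_0$. The resulting metric is $1/4$ pinched. We build $\delta$ from the geodesics $\gamma_j$ of Lemma \ref{lem:geodesics}, and from numbers $\epsilon_j=L_j^{-1/2}<1$, where $L_j$ is a large multiple of the length of $\gamma_j$.

If $n\geq4$, we take the $\gamma_j$ in $N'$. By the lemma, there is $\chi_j\in C^\infty(N,[0,1])$ vanishing near all the $\gamma_i$, $i\neq j$, whose average on $\gamma_j$ is at least $1/2$. Let $\tilde z\in C^\infty(N)$ be equal to $z$ near $N'$. We require $\epsilon_j\|\chi_j\|_{C^{j+4}}\leq2^{-j}$, and set
\[
\delta=\eta\Big(\tilde z+\sum_j\epsilon_j\chi_j\Big)^2,
\]
with $\eta\in(0,1)$ small. We write $\eta_j=\eta$, and $e=\partial_z$ along $\gamma_j$.

If $n=3$, we take the $\gamma_j$ in the orientable surface $N$, with unit normal $e$. Choose a small disc that meets $\gamma_j$ in a single arc and avoids the other $\gamma_i$. In this disc, let $z_j$ be the signed distance to the arc, with $dz_j(e)=1$. Let $\chi_j\in C^\infty(N,[0,1])$ be supported in the disc, even in $z_j$, and not identically zero on $\gamma_j$. We set
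\[
\delta=\sum_j\eta_j\chi_j\,(z_j+\epsilon_j)^2 .
\]
The $\eta_j\in(0,1)$ are chosen first, so that the series converges in $C^\infty$ with $\|\delta\|_{C^4}\leq\epsilon_0$ for every choice of the $\epsilon_j\in(0,1)$.

In both cases, $e$ is a parallel unit field along $\gamma_j$, orthogonal to it and tangent to $N$, and
\begin{equation}\label{eq:delta}
0\leq\delta\leq\epsilon_j^2,\qquad d\delta(e)\geq\eta_j\epsilon_j\chi_j\qquad\text{along }\gamma_j .
\end{equation}
Let $m_j>0$ be the average of $\eta_j\chi_j$ on $\gamma_j$. It does not depend on the $L_i$, so we may also require $m_j\sqrt{L_j}\geq j$.

For each $j$, choose a curve of frames $p_h$ with $v_h\in SN$, $e_1=\nu$ and $v_0=\dot\gamma_j(0)$, whose variation field is the Jacobi field $Z=e^te$. We can bound the velocity and acceleration of these curves independently of $j$. Since $(A_h)_{11}=q(\gamma_{v_h}(t))$, we have $B_{11}=e^td\delta(e)$. Along $\gamma_j$, \eqref{eq:delta} gives $s\leq(1/4+\epsilon_j^2)^{1/2}\leq1/2+1/L_j$. By \eqref{eq:scalar}, for $0\leq t\leq L_j$,
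\[
(Y^*BY)_{11}=e^{t-2\int_0^ts}\,d\delta(e)\geq \exp(-2)\,\eta_j\epsilon_j\chi_j .
\]
We apply \eqref{eq:expansion} at $h_j=c_0e^{-L_j}$, for which $T_{h_j}=L_j$:
\[
|S(p_{h_j})-S(p_0)|\geq h_j\big(\exp(-2)\,m_j\sqrt{L_j}-C\big).
\]
The modulus of continuity $\omega_S$ of $S$ is subadditive, so the left side is at most $C\omega_S(h_j)$. For large $j$, it follows that
\[
\omega_S(h_j)\geq c\,m_j\,h_j\sqrt{|\log h_j|},
\]
with $c>0$ independent of $j$.

If $n\geq4$, then $m_j\geq\eta/2$, and $\omega_S$ is not $o(h\sqrt{|\log h|})$. If $n=3$ and $\omega$ is given, we take $L_j$ so large that, in addition,
\[
\omega(h)\leq j^{-1}m_j\,h\sqrt{|\log h|}\qquad\text{for all }0<h\leq e^{-L_j}.
\]
Then $\omega_S(h_j)/\omega(h_j)\to\infty$, which completes the proof.
\end{proof}

\end{document}
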